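\documentclass[a4paper,UKenglish,autoref,thm-restate]{lipics-v2021}
\usepackage{xspace}
\hideLIPIcs
\nolinenumbers

\title{A Simple Deterministic Online Algorithm for Non-Metric Facility Location}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simple Deterministic Online Algorithm for Non-Metric Facility Location}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Online algorithms}
\keywords{Online algorithms, facility location, set cover, potential functions}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\ALG}{\textsc{Alg}\xspace}
\newcommand{\OPT}{\textsc{Opt}\xspace}
\newcommand{\BID}{\textsc{Bid}\xspace}

\begin{document}
\maketitle

\begin{abstract}
In online non-metric facility location, an algorithm knows a set $F$ of
facilities, a set $C$ of potential clients, and all opening and connection
costs. Some of the clients then arrive, and each has to be connected at once to
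an open facility. Bienkowski, Feldkord and Schmidt [STACS 2021] gave a
deterministic polynomial-time algorithm with competitive ratio
$O(\log |F| \cdot (\log |C| + \log\log |F|))$. Borst, Eli\'a\v{s} and Venzin
[SODA 2025] simplified it and lowered the ratio to $O(\log |F| \cdot \log |C|)$,
using deterministic online rounding for set cover as a black box.

We prove the $O(\log |F| \cdot \log |C|)$ bound from scratch by a short,
elementary argument. Our algorithm serves each client greedily, updates each
facility weight at most once per client, and opens further facilities by an
explicit threshold test. The proof needs no linear program, distance classes,
estimate of the optimum or probabilistic argument, and it relies on no earlier
result.
\end{abstract}

\section{Introduction}

Facility location (FL) asks for the best trade-off between the cost of opening
facilities and the cost of connecting clients to them. In its \emph{non-metric}
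variant, connection costs need not obey the triangle inequality. This variant
contains weighted set cover, and it is a standard subroutine in online
node-weighted network design~\cite{BiFeSc21,BoElVe25}. The purpose of this paper
is to give a simple proof that it has a good deterministic online algorithm.

\subparagraph*{Instances and Objectives.}

We use the model of~\cite{BiFeSc21}. A bipartite graph $G = (F,C,E,\cost)$ joins
facilities $F$ to potential clients $C$. Opening a facility $f$ costs
$\cost(f) \geq 0$, and buying an edge between a client $c$ and $f$ costs
$\cost(c,f) \geq 0$. For a set $A \subseteq C$ of \emph{active} clients, a
solution must contain an edge from each client of $A$ to an open facility. We
write $\OPT(G,A)$ for the least total cost of a solution.

\subparagraph*{Online Scenario.}

An online algorithm \ALG receives $G$ at the start and learns $A$ one client at
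a time, in an adversarial order. It must \emph{serve} each client, that is,
connect it to an open facility, before it sees the next one. Nothing it buys can
be returned. It is \emph{$r$-competitive} if its cost satisfies
$\ALG(G,A) \leq r \cdot \OPT(G,A)$ on every input.

\subsection{Related Work}

Offline, non-metric FL can be approximated within $O(\log |A|)$~\cite{Hochba82},
which matches the hardness of set cover~\cite{Feige98}. Online, the metric
variant has competitive ratio
$\Theta(\log |A| / \log\log |A|)$~\cite{Meyers01,Fotaki08}.

Online set cover is the case where all edges are free. For this case, Alon et
al.~\cite{AlAABN09} gave a deterministic $O(\log |F| \cdot \log |C|)$-competitive
algorithm. They also showed that, for a wide range of parameters, no
deterministic algorithm beats this ratio by more than a factor of
$O(\log\log |F| + \log\log |C|)$.

If the clients arrive in random order, randomized algorithms achieve the ratio
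$O(\log |F| + \log |A|)$. Gupta, Kehne and Levin proved this first for set
cover~\cite{GuKeLe21} and then for non-metric FL~\cite{GuKeLe24}; see also
Gupta, Molinaro and Russo~\cite{GuMoRu25}.

\subsection{Previous Work on Online Non-Metric Facility Location}

For adversarial order, Alon et al.~\cite{AlAABN06} obtained a randomized
$O(\log |F| \cdot \log |A|)$-competitive algorithm by rounding a fractional
solution online.

The main theorem of Bienkowski, Feldkord and Schmidt~\cite{BiFeSc21} provides a
deterministic polynomial-time algorithm with ratio
$O(\log |F| \cdot (\log |C| + \log\log |F|))$. Their proof has three stages.
They group connection costs into powers of two and solve a tailored linear
program by a primal-dual method. They round its solution by adapting the set
cover routine of~\cite{AlAABN09}. Finally, they run this algorithm on pruned
graphs, doubling an estimate of the optimum from one run to the next.

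The simplest earlier proof that we know is due to Borst, Eli\'a\v{s} and
Venzin~\cite[Theorem~4]{BoElVe25}, who also improved the ratio to
$O(\log |F| \cdot \log |C|)$. They represent each client by about $\log |C|$ set
cover elements, one for each distance threshold $\OPT/2^j$. An online fractional
FL solution determines which element is requested, and the rounding routine
of~\cite{AlAABN09} is called as a black box.

\subsection{Our Result}

We give a direct proof of the stronger of these two bounds, and hence of the
main theorem of~\cite{BiFeSc21}. The asymptotic ratio is that
of~\cite{BoElVe25}; the contribution is the algorithm and its analysis.

\begin{restatable}{theorem}{maintheorem}
\label{thm:main}
Online non-metric facility location admits a deterministic polynomial-time
algorithm with competitive ratio at most
\[
  2 \cdot \bigl(6 \lceil \log |C| \rceil + 7\bigr) \cdot \log (2|F|+2)
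  \;=\; O(\log |F| \cdot \log |C|).
\]
\end{restatable}

\subparagraph*{Challenges.}

Written out in full, both earlier proofs contain the same four components.
First, they need a competitive fractional solution. Second, they need several
distance classes per client, because set cover rounding does not see connection
costs. Third, they need the rounding itself, which controls a two-part
exponential potential by the probabilistic method. Fourth, they need an estimate
of the optimum to discard very small and very large costs.

\subparagraph*{Our Techniques.}

We avoid all four components. Each client has a \emph{price}, the cost of
serving it now, and a single \emph{ball}, the set of facilities closer than half
of that price. Facilities carry weights, which need not form a feasible
fractional solution. When a client arrives with a ball of weight below $1$, we
raise the weights in that ball. This cannot happen too often, so the prices of
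such clients sum to $O(\log |F|) \cdot \OPT$.

To pay for everything else, we let each potential client \emph{bid} its price
times the weight of its ball raised to a power of about $\log |C|$. A client
whose ball has weight at least $1$ is paid for by its own bid. A facility opened
by our threshold test is paid for by the bids that its opening halves. Finally,
while a facility is below the threshold, raising its weight makes the bids grow
only slowly.

\subparagraph*{Note about the Origin of the Ideas.}

Prices, half-price balls, and the scheme of greedy service with one
multiplicative update per client come from the random-order algorithms
of~\cite{GuKeLe21,GuKeLe24}; see also~\cite{GuMoRu25}. Those algorithms open
facilities by random sampling and use an estimate of the optimum. The form of
our update follows Buchbinder and Naor~\cite{BucNao09}. \autoref{lem:light} is a
version of Littlestone's mistake bound for Winnow~\cite{Little88}, a method
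applied to online covering in~\cite{BerDas08}. A potential that grows steeply
with the weight on each uncovered element, requested or not, is the key idea
of~\cite{AlAABN09}. Opening a facility when the offers of clients cover its cost
is familiar from metric FL~\cite{JaiVaz01,Fotaki07}. What we add is the choice
of bids and the observation (\autoref{lem:augmentation}) that a threshold test
on them replaces both the sampling and the estimate of the optimum, for any
arrival order.

\subsection{Preliminaries and Paper Organization}

Logarithms are binary, and asymptotic bounds assume $|F|,|C| \geq 2$. We set
\[
  m = |F|, \qquad n = |C|, \qquad L = 1 + \lceil \log n \rceil .
\]
For a missing edge we put $\cost(c,f) = \infty$. A client without edges can never
be served, so we assume that there is none. For the running time, costs are
rational numbers given in binary.

In \autoref{sec:algorithm}, we define the algorithm and check that it runs in
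polynomial time. In \autoref{sec:cost}, we bound its cost and prove
\autoref{thm:main}.

\section{Bidding for Facilities}
\label{sec:algorithm}

\subsection{Prices, Balls and Bids}

Besides its solution, our algorithm \BID keeps a \emph{weight} $y_f \geq 0$ for
each facility $f$. We write $y(S) = \sum_{f \in S} y_f$. The following quantities
are defined for all clients $c \in C$, active or not, and always refer to the
current state.

The \emph{price} $p_c$ is $0$ if $c$ has already been served. Otherwise, it is
the cost of the cheapest way to serve $c$:
\[
  p_c = \min_{f \in F}
  \begin{cases}
    \cost(c,f)            & \text{if $f$ is open,} \\
    \cost(c,f) + \cost(f) & \text{if $f$ is closed.}
  \end{cases}
\]
The \emph{ball} of $c$, the \emph{bid} of $c$, and the \emph{demand} for a
facility $f$ are, respectively,
\[
  B_c = \{ f \in F : \cost(c,f) < p_c/2 \}, \qquad
  b_c = p_c \cdot y(B_c)^L, \qquad
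  D_f = \sum_{c \,:\, f \in B_c} b_c .
\]
Prices and balls depend only on the purchases made so far, not on the weights.

\subsection{Algorithm BID}

Initially, all facilities are closed and all weights are $0$. When a client $a$
arrives, \BID records its \emph{arrival price} $p = p_a$ and its \emph{arrival
ball} $B = B_a$. We call $a$ \emph{light} if $y(B) < 1$ at this moment, and
\emph{heavy} otherwise. Then \BID executes two steps.

\begin{enumerate}
\item Serve $a$ in the cheapest way, paying $p$.
\item If $a$ is light, \emph{augment} each facility $f \in B$ once, in any
order. To augment $f$, set
\[
  y_f \gets y_f + \frac{p}{2 \cdot \cost(f)} \cdot \left( y_f + \frac{1}{m} \right),
\]
and then open $f$ if $D_f \geq 2 \cdot \cost(f)$.
\end{enumerate}

\subsection{Structural Properties}

\begin{lemma}
\label{lem:structural}
Opening a facility or serving a client increases no bid. Moreover, if
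$f \in B_c$, then
(i) $f$ is closed,
(ii) $0 < p_c < 2 \cdot \cost(f)$, and
(iii) opening $f$ decreases $b_c$ by at least half.
\end{lemma}

\begin{proof}
A purchase can only lower prices. It can therefore only shrink balls and lower
bids.

Let $f \in B_c$, so that $0 \leq \cost(c,f) < p_c/2$. Whenever $f$ is open, the
price of $c$ is at most $\cost(c,f)$, which is less than half of its current
price. This gives (i) and (iii). Property (ii) follows from
$p_c \leq \cost(c,f) + \cost(f) < p_c/2 + \cost(f)$.
\end{proof}

By (ii), each augmented facility has positive cost, so Step~2 is well defined.
If such a facility was just opened in Step~1, then its demand is $0$ by (i), and
it is not bought again.

\begin{lemma}
\label{lem:time}
\BID serves every active client and runs in polynomial time.
\end{lemma}

\begin{proof}
Each client is served in Step~1. It causes at most $m$ augmentations, and for
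each of them all quantities can be recomputed from their definitions with
polynomially many arithmetic operations. An augmentation of $f$ multiplies
$1 + m \cdot y_f$ by $1 + p/(2 \cdot \cost(f))$, where $p$ is a sum of at most two
input costs. Thus, $1 + m \cdot y_f$ is a product of at most $n$ such factors. It
follows that weights, bids and demands are rationals of polynomial length.
\end{proof}

\section{Bounding the Cost}
\label{sec:cost}

Fix an input $(G,A)$, and let $P$ be the sum of the arrival prices of all light
clients. We compare $P$ first with the optimum and then with the cost of \BID.

\subsection{Serving Light Clients}

\begin{lemma}
\label{lem:light}
It holds that $P \leq 2 \log(2m+2) \cdot \OPT(G,A)$.
\end{lemma}

\begin{proof}
Fix a facility $f$ opened by \OPT. The quantity $w = 1 + m \cdot y_f$ starts at
$1$ and changes only when a light client has $f$ in its arrival ball. If that
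client has arrival price $p$, then $w$ is multiplied by $1+x$, where
$x = p/(2 \cdot \cost(f))$. By \autoref{lem:structural}(ii), we have $0 < x < 1$,
and so $2^x \leq 1+x \leq 2$. Since the client is light, $y_f < 1$ before the
augmentation, and hence $w \leq 2m+2$ after it. Consequently, the values $x$ of
all augmentations of $f$ sum to at most $\log(2m+2)$.

Now consider the light clients that \OPT connects to $f$. Those with $f$ in
their arrival ball have total arrival price at most
$2 \log(2m+2) \cdot \cost(f)$, by the previous paragraph. Each remaining one, say
$a$, has arrival price at most $2 \cdot \cost(a,f)$, by the definition of a ball.
Summing over the facilities opened by \OPT gives the lemma.
\end{proof}

\subsection{Purchasing Facilities}

We use the potential
\[
  \Phi = (\text{cost paid by \BID so far}) + \sum_{c \in C} b_c .
\]

\begin{lemma}
\label{lem:augmentation}
An augmentation that raises $y_f$ by $\delta$, including the possible opening of
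$f$, increases $\Phi$ by at most $6L \cdot \cost(f) \cdot \delta$.
\end{lemma}

\begin{proof}
As long as nothing is purchased, $D_f$ is a continuous non-decreasing function
of $y_f$. We therefore reach the same final state if we raise $y_f$ by $\delta$
continuously and open $f$ at the first moment, if there is one, at which
$D_f \geq 2 \cdot \cost(f)$. This process has at most three parts.

\begin{itemize}
\item \emph{Before the threshold is reached}, we have $D_f < 2 \cdot \cost(f)$.
Every $z \geq 0$ satisfies
\[
  z^{L-1} \leq 2 z^L + 1/n,
\]
as the first term suffices for $z \geq 1/2$ and the second for $z < 1/2$. Hence,
\[
  \frac{\partial \Phi}{\partial y_f}
  = L \sum_{c \,:\, f \in B_c} p_c \cdot y(B_c)^{L-1}
  \leq L \cdot \Bigl( 2 D_f + \frac{1}{n} \sum_{c \,:\, f \in B_c} p_c \Bigr)
  \leq 6L \cdot \cost(f).
\]
In the last step, the sum has at most $n$ terms, each smaller than
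$2 \cdot \cost(f)$ by \autoref{lem:structural}(ii).

\item \emph{When $f$ is opened}, \BID pays $\cost(f)$. By
\autoref{lem:structural}, no bid grows and each bid counted in $D_f$ loses at
least half of its value. The bids thus drop by at least $D_f/2 \geq \cost(f)$ in
total, and $\Phi$ does not increase.

\item \emph{Afterwards}, $f$ lies in no ball by \autoref{lem:structural}(i), so
raising $y_f$ does not change $\Phi$.
\qedhere
\end{itemize}
\end{proof}

\subsection{Competitive Ratio of BID}

It remains to add up the changes of the potential.

\maintheorem*

\begin{proof}
Feasibility and running time are given by \autoref{lem:time}. Consider a client
$a$ with arrival price $p$ and arrival ball $B$. In Step~1, \BID pays $p$, the
bid of $a$ drops to $0$, and no other bid grows.

If $a$ is heavy, its bid was $p \cdot y(B)^L \geq p$ and Step~2 is skipped, so
$\Phi$ does not increase.

If $a$ is light, Step~1 increases $\Phi$ by at most $p$. By
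\autoref{lem:augmentation}, Step~2 increases it by at most
\[
  6L \cdot \sum_{f \in B} \frac{p}{2} \cdot \left( y_f + \frac{1}{m} \right)
  = 3L \cdot p \cdot \left( y(B) + \frac{|B|}{m} \right)
  \leq 6L \cdot p ,
\]
where the weights are those at the arrival of $a$.

Initially $\Phi = 0$, because all weights are $0$. At the end
$\Phi \geq \BID(G,A)$, because bids are non-negative. Together with
\autoref{lem:light}, this yields
\[
  \BID(G,A) \leq (6L+1) \cdot P
  \leq 2 \cdot (6L+1) \cdot \log(2m+2) \cdot \OPT(G,A).
\]
The theorem follows, as $6L+1 = 6 \lceil \log n \rceil + 7$.
\end{proof}

\section{Final Remarks}

The cost analysis uses $m$ only as an upper bound on the size of a ball, and $n$
only as an upper bound on the number of balls containing a given facility. We
may therefore run \BID with $m$ equal to the largest degree of a client in $G$
and $n$ equal to the largest degree of a facility. \autoref{thm:main} then holds
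with these degrees in place of $|F|$ and $|C|$.

The algorithms of~\cite{BiFeSc21,BoElVe25} have a further property, used
in~\cite{BoElVe25} for node-weighted Steiner problems: their connection cost is
only $O(\log |F|) \cdot \OPT$. A change of parameters gives this property to \BID.
For $n \geq 2$, take $b_c = n \cdot p_c \cdot y(B_c)^L$ and
$L = 1 + \lceil 2 \log n \rceil$. All lemmas remain valid, with
$z^{L-1} \leq 2z^L + 1/n^2$ used in \autoref{lem:augmentation}. A heavy client now
decreases $\Phi$ by at least $n-1$ times its arrival price. Since $\Phi \geq 0$,
these prices sum to at most $(6L+1) \cdot P/(n-1) = O(P)$. Edges are bought only
in Step~1, so their total cost is $O(P) = O(\log |F|) \cdot \OPT$.

\end{document}
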